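\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\inv}{^{-1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[A Short Proof of Gr\"ater's Theorem]
{A Short Proof of Gr\"ater's Theorem on Free Division Rings of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ater proved that a division ring of fractions $D$ of a crossed product $F[G,\eta,\alpha]$, if it is
free with respect to a Conradian left-order of $G$, is isomorphic to the rational closure of
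$F[G,\eta,\alpha]$ in the endomorphism ring of the space $F((G))$ of formal power series. We give a short
proof of this theorem in full generality. The graph of the isomorphism is defined directly as a subset
of $D\times\End(F((G)))$, and four brief inductions show that this subset is a division ring. Neither a
complexity of rational expressions nor Dubrovin's theory of continuous endomorphisms is needed. Hughes'
uniqueness theorem is not assumed and follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=F[G,\eta,\alpha]$ be a crossed product, where $F$ is a skew field and $G$ a left-ordered group.
Then $R$ acts on the space $F((G))$ of formal power series with well-ordered support, and Dubrovin
proposed the rational closure $\R$ of $R$ in $\End(F((G)))$ as a candidate for a division ring of
fractions of $R$ (cf.\ \cite{D}). Suppose that the left-order is Conradian and that $R$ has a division
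ring of fractions $D$ which is free with respect to it. The main theorem of Gr\"ater's paper
\cite[Theorem 8.1]{G} states that $D$ is then isomorphic to $\R$ over $R$, so that $\R$ is a division
ring and $D$ is strongly Hughes-free. We give a new proof of this result, which is Theorem \ref{main}
below. In Section \ref{consequences} we deduce that the various notions of freeness coincide, that a free
division ring of fractions is unique, and that all automorphisms of $R$ extend to it.

The closest earlier work is \cite{G} itself, which extends a result of Jakobs \cite{J} on Conradian
left-orders of maximal rank. Later papers such as \cite{JLi,JKS} quote the theorem from \cite{G}, and we
know of no other proof. Gr\"ater starts from the complexity of \cite{DGH} and its calculus of minimal
decompositions. He shows that the elements of $D$ have series expansions with coefficients of smaller
complexity. He then constructs the isomorphism by transfinite recursion and verifies that it is well
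defined, additive and multiplicative. This last part relies on Dubrovin's theorems about endomorphisms
that commute with infinite sums. The proofs of Hughes' uniqueness theorem \cite{H} given in \cite{DHS}
and \cite[Theorem 5.2]{JL} also rest on a complexity of rational expressions.

Our argument runs in the opposite direction and never asks how an element is built from $R$. In the ring
$D\times\End(F((G)))$ we start with the monomials and repeatedly adjoin those pairs which, up to a
monomial factor and after every conjugation by a monomial, expand into pairs already obtained. The terms
of an expansion thus precede the expanded element by definition. What has to be proved is that the
resulting set $W$ is closed under sums, products and inverses. This is easy because we need no bound on
the stage at which the result appears. Being a division ring, $W$ is automatically the graph of an
isomorphism, and so no map has to be constructed or checked.

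Several ingredients are borrowed. Expanding along torsion-free abelian factors goes back to Hughes, and
expanding along convex jumps after splitting off a monomial is taken from \cite{G}. Jaikin-Zapirain and
L\'opez-\'Alvarez \cite{JL} compare two division rings inside their direct product. The two lemmas of
Section \ref{series} are known, and we include their proofs. Defining a well-founded class first and
proving its closure properties afterwards is a pattern familiar from Conway's numbers \cite{Cw} and from
termination proofs \cite{Bu}. The proof of Theorem \ref{main} quotes only H\"older's theorem in Conrad's
form and textbook facts on Ore domains.

\section{Conradian Groups, Crossed Products, and Freeness}\label{basics}

Let $G$ be a group with unit element $e$ and left-order $\leq$. The convex subgroups of $G$ form a chain.
Their left cosets are therefore convex sets, any two of which are nested or disjoint. A \emph{convex
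jump} is a pair $C'\subsetneq C$ of convex subgroups with no convex subgroup strictly between them. In
this case $C$ determines $C'$ and is called a \emph{convex successor}. We write $C_g$ for the smallest
convex subgroup containing $g$. If $g\neq e$ then $C_g$ is a convex successor, and $C_g'$ is the union of
the convex subgroups not containing $g$. The left-order is \emph{Conradian} if, for every convex jump,
$C'$ is normal in $C$ and the induced order of $C/C'$ is archimedean. By the theorem of H\"older and
Conrad, $C/C'$ is then order-isomorphic to a subgroup of the additive group $\mathbb R$ (cf.\ \cite{C}).

Let $F$ be a skew field. A crossed product $R=F[G,\eta,\alpha]$ is a ring containing $F$ and having a
left $F$-basis $\{x_g\mid g\in G\}$ such that
\[x_e=1,\qquad x_gx_h=\eta(g,h)x_{gh},\qquad x_ga=\alpha_g(a)x_g\quad(a\in F),\]
where $\eta(g,h)\in F^\times$ and $\alpha_g$ is an automorphism of $F$. The \emph{monomials} $ax_g$ with
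$a\in F^\times$ form a group $\G$, and $\G/F^\times\cong G$. For a subgroup $H$ of $G$ we put
$R_H=\sum_{h\in H}Fx_h$.

A subring of a ring $T$ is \emph{rationally closed} if it contains the inverse of each of its elements
that is a unit of $T$. The \emph{rational closure} of a subset is the smallest such subring containing
it. A \emph{division ring of fractions} of $R$ is a division ring $D\supseteq R$ which is the rational
closure of $R$ in $D$. We write $D_H$ for the rational closure of $R_H$ in $D$.

\begin{definition}[cf.\ \cite{G,H,JLi,L}]
For subgroups $K\subseteq H$ of $G$ we say that $D$ is \emph{$(K,H)$-free} if $x_{h_1},\dots,x_{h_n}$ are
left linearly independent over $D_K$ whenever $h_1,\dots,h_n\in H$ and the cosets $Kh_i$ are distinct.
We call $D$
\begin{enumerate}
\item \emph{free} with respect to a Conradian left-order if it is $(C',C)$-free for every convex jump
      $(C',C)$ of that order,
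\item \emph{Hughes-free} if it is $(K,H)$-free whenever $H$ is finitely generated, $K$ is normal in $H$
      and $H/K\cong\Z$,
\item \emph{strongly Hughes-free} if it is $(K,H)$-free whenever $K$ is normal in $H$,
\item \emph{Linnell} if it is $(K,G)$-free for every subgroup $K$.
\end{enumerate}
\end{definition}

Clearly (4) implies (3), and (3) implies both (1) and (2).

\section{Endomorphisms of the Space of Formal Power Series}\label{series}

Let $V=F((G))$ be the right $F$-vector space of formal sums $m=\sum x_gm_g$, $m_g\in F$, with well-ordered
support. We write $v(m)$ for the least element of the support of $m$ and put $v(0)=\infty$. Since $\leq$
is a left-order, monomials act on $V$ by termwise left multiplication. This makes $R$ a subring of
$E=\End(V)$. The rational closure $\R$ of $R$ in $E$ is the \emph{Dubrovin-quotient ring}.

For $X\subseteq G$ let $p_X\in E$ be the projection which deletes all terms outside $X$, and let
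$V_X=p_XV$. For a subgroup $H$ we define
\[E_H=\{f\in E\mid fp_X=p_Xf\text{ for all }X\subseteq G\text{ with }HX=X\}.\]
As a centralizer, $E_H$ is a rationally closed subring of $E$, and it grows with $H$. For
$u\in F^\times x_g$ we have $up_X=p_{gX}u$. Hence $R_H\subseteq E_H$ and $uE_Hu\inv=E_{gHg\inv}$.

\begin{lemma}[cf.\ {\cite[Section 7]{G}, \cite[Section 2.3]{JLi}}]\label{linnell}
If $\R$ is a division ring then it is a Linnell division ring of fractions of $R$.
\end{lemma}

\begin{proof}
Let $\sum d_ix_{h_i}=0$, where the cosets $Kh_i$ are distinct and the $d_i$ lie in the rational closure
of $R_K$ in $\R$, hence in $E_K$. Evaluation at $x_e$ gives $\sum d_i(x_{h_i})=0$ with
$d_i(x_{h_i})\in V_{Kh_i}$. Thus $d_i(x_{h_i})=0$ for all $i$. So $d_i$ is not invertible, that is,
$d_i=0$.
\end{proof}

\begin{definition}
An endomorphism $f\in E$ is \emph{$v$-regular} if there is an order-preserving bijection
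$\sigma\colon G\to G$ such that $v(fm)=\sigma(v(m))$ for all non-zero $m\in V$.
\end{definition}

Monomials are $v$-regular, and so are products of $v$-regular endomorphisms. The next lemma is an
instance of the surjectivity principle for spherically complete ultrametric spaces (cf.\ \cite{K}).
Dubrovin's version for continuous endomorphisms is recalled in \cite[Section 7]{G}.

\begin{lemma}\label{bijective}
Every $v$-regular endomorphism $f$ is bijective.
\end{lemma}

\begin{proof}
Injectivity is clear. Fix $w\in V$ and put $r(m)=\sigma\inv(v(w-fm))$ for $m\in V$, where
$\sigma(\infty)=\infty$. From $f(m-m')=(w-fm')-(w-fm)$ we get
\[v(m-m')\geq\min\{r(m),r(m')\}.\]
So, given $g\in G$, all $m$ with $r(m)>g$ have the same coefficient $n_g$ at $g$. Put $n_g=0$ if there is
no such $m$, and let $n=\sum x_gn_g$. If $n_g\neq0$ then $n$ agrees with some $m\in V$ at all $h\leq g$.
Hence the support of $n$ is well-ordered. For every $m\in V$ we have $v(n-m)\geq r(m)$ by construction,
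and therefore $r(n)\geq r(m)$.

Suppose that $r(n)=g\neq\infty$. Then $v(f(x_g))=v(w-fn)$, so $f(x_g)a$ and $w-fn$ have the same lowest
term for some $a\in F$. This gives $r(n+x_ga)>r(n)$, a contradiction. Thus $fn=w$.
\end{proof}

\section{Expansions at a Convex Jump}\label{expansions}

In this section and the next, $\leq$ is Conradian and $D$ is a division ring of fractions of $R$ which is
free with respect to $\leq$. We work in the ring
\[P=D\times E,\]
in which $R$ is embedded diagonally. We write $t=(t^D,t^E)$ for $t\in P$, and $tm=t^Em$ for $m\in V$. The
subrings $P_H=D_H\times E_H$ are rationally closed, contain $R_H$, grow with $H$, and satisfy
$x_gP_Hx_g\inv=P_{gHg\inv}$.

Fix a convex jump $(C',C)$ and put $\Gamma=C/C'$. For $\gamma=gC'\in\Gamma$ the additive group
$P_\gamma=P_{C'}x_g=x_gP_{C'}\subseteq P_C$ does not depend on the choice of $g$. We have
$P_\gamma P_\delta\subseteq P_{\gamma\delta}$, and a unit of $P$ lying in $P_\gamma$ has its inverse in
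$P_{\gamma\inv}$.

A \emph{series} is a family $\bt=(t_\gamma)_{\gamma\in\Gamma}$ of \emph{terms} $t_\gamma\in P_\gamma$
such that, for every $\delta\in\Gamma$, only finitely many $t_\gamma$ with $\gamma\leq\delta$ are
non-zero. The series form a ring $\widehat P_C$ under termwise addition and the product
$(\bs\bt)_\varepsilon=\sum_{\gamma\delta=\varepsilon}s_\gamma t_\delta$, in which every sum is finite.
We regard an element of $P_\gamma$ as a series concentrated at the index $\gamma$.

The \emph{leading term} of a non-zero series $\bt$ is its non-zero term $t_\lambda$ of least index.
Suppose that it is a unit of $P$. Then $\bt=t_\lambda(1-\by)$, where $\by$ has non-zero terms at positive
indices only. Since $\Gamma$ is archimedean, only finitely many powers of $\by$ have a non-zero term
below a given index. So $\bt$ has the inverse
\begin{equation}\label{geometric}
\bt\inv=(1+\by+\by^2+\cdots)\,t_\lambda\inv.
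\end{equation}
We now interpret series in each of the two factors of $P$.

\smallskip\noindent
\emph{The first factor.} The same construction with $D_\gamma=D_{C'}x_g$ in place of $P_\gamma$ yields a
ring $\widehat D_C$, which is a division ring by \eqref{geometric}. Freeness says that the sum
$A=\sum_\gamma D_\gamma\subseteq D$ is direct. Hence the ring $A$ embeds into $\widehat D_C$ as the ring
of finite series. If $\Delta$ is a finitely generated subgroup of $\Gamma$ then $\Delta$ is free abelian,
so $\sum_{\gamma\in\Delta}D_\gamma$ is an iterated skew Laurent polynomial ring over $D_{C'}$. Such a
ring is a noetherian domain and therefore an Ore domain (cf.\ \cite{GW}). As a directed union of Ore
domains, $A$ is an Ore domain. Since $R_C\subseteq A\subseteq D_C$, its Ore division ring of fractions is
$D_C$. Thus the embedding of $A$ extends to an embedding
\[\iota\colon D_C\longrightarrow\widehat D_C.\]

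\smallskip\noindent
\emph{The second factor.} The cosets $\delta\in\Gamma$ are convex subsets of $G$. An element $m\in V_C$
therefore amounts to a family of components $p_\delta m\in V_\delta$ which are non-zero for a well-ordered
set of indices $\delta$. For a series $\bt$ we define $\bt m\in V_C$ by
\begin{equation}\label{action}
p_\varepsilon(\bt m)=\sum_{\gamma\delta=\varepsilon}t_\gamma\,p_\delta m\qquad(\varepsilon\in\Gamma).
\end{equation}
As long as $\varepsilon$ stays below a given bound, only finitely many $\gamma$ contribute. So the sums
are finite, and they are non-zero for a well-ordered set of indices $\varepsilon$. Both $\bs(\bt m)$ and
$(\bs\bt)m$ have the components $\sum_{\beta\gamma\delta=\varepsilon}s_\beta t_\gamma p_\delta m$. Hence
\eqref{action} defines a ring homomorphism $\widehat P_C\to\End(V_C)$.

\begin{definition}\label{defexp}
A series $\bt\in\widehat P_C$ is a \emph{$C$-expansion} of $t\in P$ if
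\[t\in P_C,\qquad \iota(t^D)=(t_\gamma^D)_{\gamma\in\Gamma},\qquad tm=\bt m\ \text{ for all }m\in V_C.\]
An \emph{expansion} of $t$ is a $C$-expansion for some convex successor $C$.
\end{definition}

\begin{lemma}\label{rules}
Expansions have the following properties.
\begin{enumerate}
\item Every $t\in P_\gamma$, regarded as a series concentrated at $\gamma$, is a $C$-expansion of itself.
\item If $\bs,\bt$ are $C$-expansions of $s,t$ then $\bs+\bt$ and $\bs\bt$ are $C$-expansions of $s+t$
      and $st$.
\item Let $\bt$ be a $C$-expansion of $t$ with leading term $t_\lambda$. If $t$ and $t_\lambda$ are units
      of $P$ then $t\inv$ has a $C$-expansion whose terms lie in the subring of $P$ generated by
      $t_\lambda\inv$ and the terms of $\bt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the definition of $\iota$ and from $p_{\gamma\delta}t^E=t^Ep_\delta$, which
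holds because $C'\delta=\delta$. The elements of $P_C$ map $V_C$ into itself, and Definition \ref{defexp}
says that $t$ and $\bt$ have the same image under two ring homomorphisms
\[P_C\longrightarrow\widehat D_C\times\End(V_C)\longleftarrow\widehat P_C.\]
This proves (2). It also proves (3), by \eqref{geometric} and since $P_C$ is rationally closed.
\end{proof}

\section{Free Division Rings of Fractions as Rings of Endomorphisms}\label{mainsection}

\begin{theorem}[{Gr\"ater \cite[Theorem 8.1]{G}}]\label{main}
Let $F$ be a skew field, $G$ a group with a Conradian left-order $\leq$, and $R=F[G,\eta,\alpha]$ a
crossed product with Dubrovin-quotient ring $\R$. If a division ring of fractions $D$ of $R$ is free with
respect to $\leq$ then the identity of $R$ extends to a ring isomorphism $\psi\colon D\to\R$. In
particular, $\R$ is a division ring, and $D$ is Linnell and hence strongly Hughes-free.
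\end{theorem}

The proof is completed at the end of this section. We begin with the set which will turn out to be the
graph of $\psi$. By a \emph{conjugate} of $t\in P$ we always mean an element $utu\inv$ with $u\in\G$.

\begin{definition}
For all ordinals $\kappa$ we define subsets $Z_\kappa$ and $W_\kappa=\G Z_\kappa$ of $P$. Put $Z_0=F$.
For $\kappa>0$ let $Z_\kappa$ consist of all $t\in P$ such that every conjugate of $t$ has an expansion
with all terms in $\bigcup_{\mu<\kappa}W_\mu$. The convex jump may depend on the conjugate.

Let $W$ be the union of all $W_\kappa$. The \emph{level} $\ell(t)$ of $t\in W$ is the least $\kappa$ with
$t\in W_\kappa$, and $t$ is \emph{centred} if $t\in Z_{\ell(t)}$.
\end{definition}

Thus $W_0=\G\cup\{0\}$. If $g\neq e$ then $1+x_g$ is centred of level $1$, since each of its conjugates
has the form $1+ax_h$ with $h\neq e$ and has a $C_h$-expansion with the non-zero terms $1$ and $ax_h$.

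We record three consequences of the definition. The first two use that every $Z_\kappa$ is invariant
under conjugation, and the third that every set of ordinals is bounded.
\begin{enumerate}
\item[(W1)] Left and right multiplication by monomials preserve $W$ and the level. Every $t\in W$ can be
      written as $t=uy=zu$ with $u\in\G$ and $y,z$ centred.
\item[(W2)] Conjugates of centred elements are centred. A centred element lies in $F$ or has an expansion
      whose terms lie in $W$ and have smaller level.
\item[(W3)] If every conjugate of $t\in P$ has an expansion with all terms in $W$ then $t\in W$.
\end{enumerate}

\begin{lemma}\label{ring}
$W$ is a subring of $P$ containing $R$.
\end{lemma}

\begin{proof}
Since $-1\in\G\subseteq W$, it suffices to show that $s+t$ and $st$ lie in $W$ for $s,t\in W$. We treat
sums first and products afterwards, each by induction on the pair $(\ell(s),\ell(t))$ in the
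lexicographic order.

For a centred element $y\notin F$ we fix an expansion as in (W2) and denote its convex successor by
$C(y)$. For $y\in F$ we put $C(y)=\{e\}$. In both cases $y\in P_{C(y)}$. For each convex successor
$C\supseteq C(y)$ we then have a $C$-expansion of $y$ at our disposal:
\begin{itemize}
\item If $C=C(y)$ we use the fixed expansion, whose terms have level $<\ell(y)$.
\item If $C\neq C(y)$ then $y\in P_{C'}$, and we use $y$ itself, concentrated at the index $C'$.
\end{itemize}

\smallskip\noindent
\emph{Sums.} By (W1) we may assume that $s$ is centred and that $t=uy$ with $y$ centred and $u\in\G$. We
may also assume $s+t\notin F$. Conjugation preserves these assumptions and the levels. By (W3) it is
therefore enough to find an expansion of $s+t$ with terms in $W$.

Let $u\in F^\times x_g$, and let $C$ be the largest of $C(s)$, $C(y)$ and $C_g$. Since $s+t\notin F$ we
have $C\neq\{e\}$, so $C$ is a convex successor. As $u\in P_{gC'}$, Lemma \ref{rules} gives a
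$C$-expansion of $s+t$ whose term of index $\gamma$ is $s_\gamma+uy_{g\inv\gamma}$. Here
\[\ell(s_\gamma)\leq\ell(s)\qquad\text{and}\qquad\ell(uy_{g\inv\gamma})\leq\ell(t).\]
If $C=C(s)$ or $C=C(y)$ then one of these inequalities is strict, and the term lies in $W$ by induction.
Otherwise $C=C_g$, and $s$ and $t$ are concentrated at the distinct indices $C'$ and $gC'$. Every term is
then $s$, $t$ or $0$.

\smallskip\noindent
\emph{Products.} By (W1), applied to $s$ on the left and to $t$ on the right, we may assume that $s$ and
$t$ are centred and that neither lies in $F$. As before, it is enough to find an expansion of $st$ with
terms in $W$. Let $C$ be the larger of $C(s)$ and $C(t)$. By Lemma \ref{rules}, $st$ has a $C$-expansion
whose terms are finite sums of products $s_\gamma t_\delta$. We have $\ell(s_\gamma)\leq\ell(s)$ and
$\ell(t_\delta)\leq\ell(t)$, and one of the inequalities is strict. So these products lie in $W$ by
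induction, and their sums lie in $W$ by the first part.
\end{proof}

\begin{lemma}\label{units}
If $t\in W$ is non-zero then $t^D\neq0$ and $t^E$ is $v$-regular. In particular, $t$ is a unit of $P$.
\end{lemma}

\begin{proof}
The last statement follows from the first by Lemma \ref{bijective}. We prove the first by induction on
$\ell(t)$. It holds for monomials and passes to products, so we may assume that $t$ is centred and
$t\notin F$. For each $g\in G$ we choose a $C$-expansion $\by$ of $y=x_g\inv tx_g$ with terms of smaller
level, and we put $B_g=gC$. Here $y$, $\by$ and $C$ depend on $g$.

Suppose that $t^D=0$. Then, for every $g$, all terms of $\by$ have first component $0$, and so $\by=0$ by
induction. This gives $p_Cy^E=y^Ep_C=0$, that is, $p_{B_g}t^E=0$. The sets $B_g$ cover $G$, so $t^E=0$,
contrary to $t\neq0$. Hence $t^D\neq0$, and since $\iota$ is injective, $\by\neq0$ for every $g$.

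Fix $g$ and let $y_\lambda$ be the leading term of $\by$. By induction $y_\lambda^E$ is $v$-regular, say
with bijection $\tau$. As $y_\lambda^E$ commutes with $p_C$, the map $\tau$ preserves $C$ and its
complement, so $\tau(C)=C$. We claim that
\begin{equation}\label{local}
v(ym)=\tau(v(m))\qquad\text{for all $m\in V$ with }v(m)\in C.
\end{equation}
The set $X$ of all elements of $G$ lying below $C$ satisfies $CX=X$. Hence $p_X(ym)=y(p_Xm)=0$.
Furthermore, $p_C(ym)=y(p_Cm)=\by(p_Cm)$. Put $\delta=v(m)C'$. By \eqref{action}, the components of
$\by(p_Cm)$ vanish below the index $\lambda\delta$, and the component at $\lambda\delta$ is
$y_\lambda p_\delta m$. Since $v(y_\lambda p_\delta m)=\tau(v(m))$, this proves \eqref{local}.

It follows that $v(tm)=g\,\tau(g\inv v(m))$ whenever $v(m)\in B_g$. Letting $g$ vary, we see that
$v(tm)=\sigma(v(m))$ for all $m\neq0$, where $\sigma(h)=v(t^E(x_h))$, and that $\sigma$ restricts to an
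order-preserving bijection of each $B_g$ onto itself. In particular, $\sigma$ maps $G$ onto $G$. Let
$g<h$. If $B_g$ and $B_h$ are nested then one of them contains both $g$ and $h$. Otherwise they are
disjoint, and $B_g$ lies below $B_h$ by convexity. In both cases $\sigma(g)<\sigma(h)$. So $t^E$ is
$v$-regular.
\end{proof}

\begin{lemma}\label{division}
$W$ is a division ring.
\end{lemma}

\begin{proof}
Let $t\in W$ be non-zero. By Lemma \ref{units} the inverse $t\inv$ exists in $P$. We show $t\inv\in W$ by
induction on $\ell(t)$, and by (W1) we may assume that $t$ is centred and $t\notin F$. Every conjugate
$y$ of $t$ has an expansion with terms of smaller level, and this expansion is non-zero because
$y^D\neq0$. Its leading term has an inverse in $W$ by induction. By Lemmas \ref{rules}(3) and \ref{ring},
$y\inv$ has an expansion with terms in $W$. Now (W3) yields $t\inv\in W$.
\end{proof}

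\begin{proof}[Proof of Theorem \ref{main}]
Since $W$ is a division ring, its projections to $D$ and to $E$ are injective. The image of the first is
a division ring containing $R$, so it equals $D$. Thus $W$ is the graph of an embedding
$\psi\colon D\to E$ which is the identity on $R$. The division ring $\psi(D)$ is rationally closed in $E$
and hence contains $\R$. Conversely, $\psi\inv(\R)$ is rationally closed in $D$ and contains $R$, so it
equals $D$. Therefore $\psi(D)=\R$. The remaining statements follow from Lemma \ref{linnell}.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Freeness was used only to construct $\iota$. The factor $D$ does its work in Lemma \ref{units},
      where it ensures that the expansions of the conjugates of $t$ are all zero or all non-zero. The
      argument does not show that a free division ring of fractions exists.
\item Since $W\cong D$, properties (W1) and (W2) give a counterpart of the normal form theorem
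      \cite[Theorem 6.1]{G}, with the level in place of the complexity. We make no comparison between
      these two ordinals.
\end{enumerate}

\section{Hughes' Theorem and Further Consequences}\label{consequences}

Let $R=F[G,\eta,\alpha]$, where $G$ admits a Conradian left-order. This holds if and only if $G$ is
locally indicable (cf.\ \cite{Br,C}).

\begin{corollary}\label{equivalent}
For a division ring of fractions $D$ of $R$ the following are equivalent:
\begin{enumerate}
\item $D$ is free with respect to some Conradian left-order of $G$.
\item $D$ is Linnell.
\item $D$ is strongly Hughes-free.
\item $D$ is Hughes-free.
\item $D$ is free with respect to every Conradian left-order of $G$.
\end{enumerate}
For any given Conradian left-order, $\R$ is a division ring if and only if such a $D$ exists.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$, while $(2)\Rightarrow(3)\Rightarrow(4)$ and
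$(5)\Rightarrow(1)$ are clear. Assume that (4) holds and (5) fails at a convex jump $(C',C)$. Take a
shortest relation $\sum_{i=1}^nd_ix_{h_i}=0$ with $n\geq1$, non-zero $d_i\in D_{C'}$, and $h_i\in C$ in
distinct cosets of $C'$. Then $n\geq2$. The $d_i$ lie in $D_U$ for some finitely generated subgroup $U$
of $C'$. The image of $H=\langle U,h_1,\dots,h_n\rangle$ in $C/C'$ is free abelian. So there is an
epimorphism $\chi\colon H\to\Z$ with $\chi(h_1)\neq\chi(h_2)$ whose kernel $K$ contains $U$. Since $D$ is
$(K,H)$-free, the summands with $\chi(h_i)=\chi(h_1)$ add up to $0$. This is a shorter relation, a
contradiction. The last statement follows from Theorem \ref{main} and Lemma \ref{linnell}.
\end{proof}

The implication $(4)\Rightarrow(3)$ is the answer, due to \cite{J,G}, to Linnell's question
\cite[Problem 4.8]{L}. Our last statement is \cite[Corollary 8.2]{G}. For $\varphi=\mathrm{id}$ it is
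Hughes' theorem \cite{H}.

\begin{corollary}
If $D$ and $D'$ are Hughes-free division rings of fractions of $R$ then every automorphism $\varphi$ of
$R$ extends to an isomorphism $D\to D'$.
\end{corollary}

\begin{proof}
Fix a Conradian left-order. By Corollary \ref{equivalent} and Theorem \ref{main}, both $D$ and $D'$ are
isomorphic to $\R$ over $R$. This settles the case $\varphi=\mathrm{id}$.

Let $a,b\in R$ be non-zero with supports $X,Y$. The least and the greatest element of $XY$ each have only
one factorization $gh$ with $g\in X$ and $h\in Y$, because $h$ must be $\min Y$ or $\max Y$ respectively.
So both occur in the support of $ab$, and it follows that $R^\times=\G$. Moreover, $F\setminus\{0,1\}$ is
the set of units $u$ for which $u-1$ is a unit. Thus an arbitrary $\varphi$ preserves $\G$ and $F$, and
there is an automorphism $\theta$ of $G$ with $\varphi(Fx_g)=Fx_{\theta(g)}$ for all $g$. Consequently
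the embedding $R\xrightarrow{\varphi}R\subseteq D'$ is again Hughes-free, and the first case applies
to it.
\end{proof}

\end{document}
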